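\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Return probabilities under slowly varying moment conditions:
a proof using only volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On groups of polynomial volume growth, Saloff-Coste and Zheng identified the
fastest decay of the return probability allowed by a slowly varying
weak-moment condition. We give a short self-contained proof of their theorem.
The lower bound is the Cauchy--Schwarz inequality with an exponential weight,
and the upper bound comes from singling out the longest step of the walk.
The two bounds meet at an explicit function.
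\end{abstract}

\section{Introduction}

Throughout, $G$ is a group with identity $e$ and a fixed finite symmetric
generating set, $|\cdot|$ is the word-length, and $V(r)=\#\{g:|g|\le r\}$.
The $n$-th convolution power of a probability measure $\mu$ is $\mu^{(n)}$.
The letters $c,C$ denote positive constants which may change from line to
line, and ``increasing'' is meant in the wide sense.

We write $f_1\asymp f_2$ when $cf_1\le f_2\le Cf_1$. The coarser equivalence
$f_1\simeq f_2$ means that $c_1f_1(c_2t)\le f_2(t)\le c_3f_1(c_4t)$ for some
$c_i>0$ and all large $t$; here a sequence $f$ is viewed as the function
$f(\lceil t\rceil)$. Polynomial volume growth of degree $D$ is the property
that $V(r)\asymp r^D$ on $[1,\infty)$.

The following invariant was introduced by Bendikov and Saloff-Coste
\cite{BSC}. We normalize it as in \cite{SCZ}.

\begin{defin}
For an increasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)\le1$,
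the weak-$\rho$-moment of a probability measure $\mu$ is
$$W(\rho,\mu)=\sup_{s>0}\,s\,\mu(\{g:\rho(|g|)>s\}),$$
and
$$\widetilde\Phi_{G,\rho}(n)=\inf\{\mu^{(2n)}(e):
\mu\text{ is a symmetric probability measure, }W(\rho,\mu)\le2\}.$$
\end{defin}

In \cite{SCZ}, the definition is given for $\rho\ge1$. This makes no
difference, since the condition $W(\rho,\mu)\le2$ is unchanged when $\rho$ is
replaced by $\max\{1,\rho\}$.

Consider a function $\ell:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{ell}
\ell\text{ is continuous, increasing, slowly varying, and }
\int_1^\infty\frac{dt}{t\ell(t)}<\infty.
\end{equation}
Slow variation means that $\ell(\lambda t)/\ell(t)\to1$ as $t\to\infty$ for
each $\lambda>0$. Put
\begin{equation}\label{theta}
\theta(s)=\left(\int_s^\infty\frac{dt}{t\ell(t)}\right)^{-1},\qquad
\theta_2(s)=\tfrac12\theta(s^2),
\end{equation}
so that $\theta_2$ increases from $0$ to $\infty$. By a \emph{model measure}
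we mean any symmetric probability measure $\varphi$ on $G$ with
\begin{equation}\label{model}
\varphi(g)\asymp\frac1{(1+|g|)^D\ell(1+|g|^2)}.
\end{equation}
(The right side is doubling in $|g|$, so a constant rescaling of $|g|$ would
not change this condition.) Saloff-Coste and Zheng proved that model measures
are extremal.

\begin{theo}[{\cite[Theorem 5.1]{SCZ}}]\label{th-SCZ}
Suppose that $G$ has polynomial volume growth of degree $D$ and that $\ell$
satisfies \eqref{ell}. Every model measure $\varphi$ satisfies
$$\widetilde\Phi_{G,\theta_2}(n)\simeq\varphi^{(n)}(e).$$
\end{theo}

Their principal application concerns the iterated logarithms
$\log_{[0]}s=s$, $\log_{[k]}s=\log(1+\log_{[k-1]}s)$.

\begin{theo}[{\cite[Theorem 1.7]{SCZ}}]\label{th-log}
Suppose that $G$ is infinite and has polynomial volume growth. For
$\epsilon>0$ and $\rho=(1+\log_{[k]})^\epsilon$,
$$\widetilde\Phi_{G,\rho}(n)\simeq
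\begin{cases}
\exp\left(-n^{1/(1+\epsilon)}\right)&\text{if }k=1,\\
\exp\left(-n/(\log_{[k-1]}n)^\epsilon\right)&\text{if }k\ge2.
\end{cases}$$
\end{theo}

The proof in \cite{SCZ} combines discrete subordination \cite{BSCsub}, the
Gaussian estimates of \cite{HSC}, pseudo-Poincar\'e inequalities derived from
Gromov's theorem and the structure of nilpotent groups, an interpolation
theorem from \cite{BSC}, and the comparison theorem of \cite{PSC}. In
\cite{SCZiso}, the same authors give a simpler method, which also applies to
groups of faster growth. It consists in estimating spectral profiles, and it
relies on Coulhon's theory of Nash inequalities \cite{Cou} to pass between
these profiles and return probabilities. See also \cite[Section 4]{CKSWZ} for
lower bounds obtained from test functions in this framework.

The purpose of this note is to prove Theorems \ref{th-SCZ} and \ref{th-log}
without any of these tools. We estimate convolution powers directly and show
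that
\begin{equation}\label{formula}
\widetilde\Phi_{G,\theta_2}(n)\simeq
\sup_{r\ge1}\left\{r^{-D}e^{-n/\theta_2(r)}\right\}\simeq\varphi^{(n)}(e).
\end{equation}
No Dirichlet form appears, and no result from the literature is needed. About
the group we use only $|gh|\le|g|+|h|$ and $V(r)\asymp r^D$.

Both halves of the argument adapt old ideas. It is classical to bound
$\mu^{(2n)}(e)$ from below by finding a small set on which the walk has
substantial mass; see, e.g., the proof of \cite[Corollary 2.3]{BSC}. Lemma
\ref{lem-low} replaces the set by the weight $e^{-|g|/r}$, which plays the role
that the Laplace transform plays for sums of positive variables. Lemma
\ref{lem-up} is a variant of the technique of Varopoulos \cite{Var} and
Saloff-Coste \cite{SC}, revisited in \cite{BSC}, which controls the powers of a
mixture of measures through the most spread-out factor. On $\mathbb Z$, the
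dominant role of the longest step under slowly varying tails goes back to
Darling \cite{Dar}, and Alexander and Berger \cite{AB} prove local estimates by
decomposing according to that step. Our contribution is to put these ideas in
a form precise enough to give matching bounds for every $\ell$ in \eqref{ell}.

Section 2 computes the tails of model measures. Section 3 proves the two
convolution inequalities, which hold on any finitely generated group. In
Section 4 they are combined to give Theorem \ref{th-main}, from which Theorems
\ref{th-SCZ} and \ref{th-log} follow.

\section{The model measures}

For a probability measure $\mu$ and $r\ge0$, set
$$\mathcal H_\mu(r)=\sum_{|g|\ge r}\mu(g),\qquad
\mu^*(r)=\sup_{|g|\ge r}\mu(g).$$
Weak moments are tail conditions: for increasing $\rho$,
\begin{equation}\label{weak}
W(\rho,\mu)=\max\Big\{\rho(0),\ \sup_{r\ge1}\rho(r)\mathcal H_\mu(r)\Big\}.
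\end{equation}
Indeed, the set $\{g:\rho(|g|)>s\}$ contains $\{g:|g|\ge r\}$ whenever
$s<\rho(r)$ and, if it is not empty, it equals $\{g:|g|\ge m\}$ for an integer
$m\ge 0$ with $s<\rho(m)$.

\begin{lem}\label{lem-model}
Suppose that $G$ has polynomial volume growth of degree $D>0$, that $\ell$
satisfies \eqref{ell}, and that $\rho\asymp\theta_2$ on $[1,\infty)$. Let
$\varphi$ be a model measure. For $1\le s\le r$ we have
$$\text{\rm(a)}\ \ \rho(r)\le C\sqrt{r/s}\,\rho(s),\qquad
\text{\rm(b)}\ \ \mathcal H_\varphi(r)\asymp\frac1{\rho(r)},\qquad
\text{\rm(c)}\ \ \varphi^*(r-1)\le\frac C{r^D\rho(r)}.$$
\end{lem}

\begin{proof}
For $r\ge 1$, put
$$h(r)=\int_r^\infty\frac{dt}{t\ell(t^2)}=\frac1{4\theta_2(r)}
\asymp\frac1{\rho(r)}.$$
There is an $r_1\ge 1$ such that $\ell(16t^2)\le2\ell(t^2)$ for $t\ge r_1$, and
hence $h(r)\le2h(4r)$ for $r\ge r_1$. By iteration,
$h(s)\le2\sqrt{r/s}\,h(r)$ for $r_1\le s\le r$. As $h\asymp1$ on $[1,r_1]$,
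this proves (a).

Fix $L$ so large that the annulus $A(r)=\{g:r\le|g|<Lr\}$ has $\asymp r^D$
elements for $r\ge1$. This is possible because
$V(Lr/2)-V(r)\le\#A(r)\le V(Lr)$. By monotonicity and slow variation,
$\ell(t)\asymp\ell(r^2)$ uniformly for $r\ge1$ and $r^2/2\le t\le2L^2r^2$.
Therefore
\begin{equation}\label{annulus}
\varphi(A(r))\asymp\frac1{\ell(r^2)}\asymp h(r)-h(Lr).
\end{equation}
Summing over the radii $r,Lr,L^2r,\dots$ gives (b).

If $|g|\ge r-1$, then $1+|g|^2\ge r^2/2$, so
$\varphi(g)\le Cr^{-D}/\ell(r^2)$. By \eqref{annulus},
$1/\ell(r^2)\le Ch(r)$, and (c) follows.
\end{proof}

The same sum over annuli shows that the right side of \eqref{model} is
summable. Model measures therefore exist.

\section{Two convolution inequalities}

In this section, $X_1,X_2,\dots$ are independent with law $\mu$, and
$w_r(g)=e^{-|g|/r}$ for $r>0$.

\begin{lem}\label{lem-low}
For any symmetric probability measure $\mu$ and any $n\ge0$,
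$$\Big(\sum_gw_r(g)\mu(g)\Big)^{2n}\le\mu^{(2n)}(e)\sum_gw_r(g)^2.$$
\end{lem}

\begin{proof}
The triangle inequality gives $w_r(X_1)\cdots w_r(X_n)\le w_r(X_1\cdots X_n)$.
Taking expectations and using Cauchy--Schwarz, we get
$$\Big(\sum_gw_r(g)\mu(g)\Big)^n\le\sum_gw_r(g)\mu^{(n)}(g)
\le\|w_r\|_2\|\mu^{(n)}\|_2.$$
By symmetry, $\|\mu^{(n)}\|_2^2=\mu^{(2n)}(e)$.
\end{proof}

\begin{lem}\label{lem-up}
For any probability measure $\mu$ and any $n\ge1$,
$$\|\mu^{(2n+1)}\|_\infty\le(4n+2)\sup_{m=0,1,\dots}
\mu^*(m)\big(1-\mathcal H_\mu(m+1)\big)^n.$$
\end{lem}

\begin{proof}
Fix $x\in G$. Among the steps $X_1,\dots,X_{2n+1}$, at least one satisfies
$|X_i|\ge M_i:=\max_{j\ne i}|X_j|$. Given all the steps other than $X_i$, the
equation $X_1\cdots X_{2n+1}=x$ determines $X_i$. Hence
$$\mu^{(2n+1)}(x)\le\sum_{i=1}^{2n+1}
\mathbf P(X_1\cdots X_{2n+1}=x,\ |X_i|\ge M_i)
\le(2n+1)\,\mathbf E[\mu^*(M_1)].$$
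Let $u_m=(1-\mathcal H_\mu(m+1))^n$. This sequence increases from $u_{-1}=0$
to $1$, and $\mathbf P(M_1\le m)=u_m^2$. Thus
\begin{align*}
\mathbf E[\mu^*(M_1)]&=\sum_{m\ge0}\mu^*(m)(u_m^2-u_{m-1}^2)\\
&\le2\sum_{m\ge0}\mu^*(m)u_m\,(u_m-u_{m-1})
\le2\sup_{m\ge0}\mu^*(m)u_m.\qedhere
\end{align*}
\end{proof}

\section{Return probabilities under weak-moment conditions}

We now prove \eqref{formula}. Theorem \ref{th-SCZ} is the case $\rho=\theta_2$
of the following statement.

\begin{theo}\label{th-main}
Suppose that $G$ has polynomial volume growth of degree $D$, that $\ell$
satisfies \eqref{ell}, and that $\varphi$ is a model measure. Let
$\rho:[0,\infty)\to[0,\infty)$ be increasing, with $\rho(0)\le1$ and
$\rho\asymp\theta_2$ on $[1,\infty)$. Define the decreasing function
$$\Psi(t)=\sup_{r\ge1}\left\{r^{-D}e^{-t/\rho(r)}\right\}.$$
Then, for all $n\ge1$,
$$c\Psi(Cn)\le\widetilde\Phi_{G,\rho}(n)\le C\Psi(cn)
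\quad\text{and}\quad
c\Psi(Cn)\le\varphi^{(n)}(e)\le C\Psi(cn).$$
In particular, $\widetilde\Phi_{G,\rho}(n)\simeq\Psi(n)\simeq\varphi^{(n)}(e)$.
\end{theo}

\begin{proof}
Since $\varphi^{(2n+1)}(e)\ge\varphi(e)\varphi^{(2n)}(e)$ and $\varphi(e)>0$,
the lower bound for $\varphi$ need only be proved at even times. If $D=0$,
then $G$ is finite, $\Psi\equiv1$, and
$1/\#G\le\|\mu^{(n)}\|_2^2=\mu^{(2n)}(e)\le1$ for every symmetric $\mu$. So we
may assume that $D>0$.

\smallskip
\emph{Lower bounds.} By \eqref{weak} and Lemma \ref{lem-model}(b),
$K=\max\{2,W(\rho,\varphi)\}$ is finite. It suffices to show that
$\mu^{(2n)}(e)\ge c\Psi(Cn)$, uniformly over symmetric probability measures
$\mu$ with $W(\rho,\mu)\le K$.

Let $r\ge1$, $u>0$ and $s=\max\{1,ur\}$. Then
$$\mathcal H_\mu(ur)=\mathcal H_\mu(s)\le\frac K{\rho(s)}
\le\frac{CK(1+u^{-1/2})}{\rho(r)},$$
where the last step uses monotonicity if $u\ge1$ and Lemma \ref{lem-model}(a)
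if $u<1$. Since $1-w_r(g)=\int_0^{|g|/r}e^{-u}du$, it follows that
$$1-\sum_gw_r(g)\mu(g)=\int_0^\infty e^{-u}\mathcal H_\mu(ur)\,du
\le\frac B{\rho(r)},$$
with $B$ independent of $\mu$ and $r$. The volume growth gives
$$\sum_gw_r(g)^2\le\sum_{j\ge0}e^{-2j}V((j+1)r)\le Cr^D.$$
Choose $r_0\ge1$ with $\rho(r_0)\ge2B$, and apply Lemma \ref{lem-low} with the
weight $w_{r_0r}$. As $1-x\ge e^{-2x}$ on $[0,1/2]$, we obtain, for all
$r\ge1$,
$$\mu^{(2n)}(e)\ge\frac1{C(r_0r)^D}\left(1-\frac B{\rho(r_0r)}\right)^{2n}
\ge c\,r^{-D}e^{-4Bn/\rho(r)}.$$
Taking the supremum over $r$ yields $\mu^{(2n)}(e)\ge c\Psi(4Bn)$.

\smallskip
\emph{Upper bounds.} Insert parts (b) and (c) of Lemma \ref{lem-model}, with
$r=m+1$, into Lemma \ref{lem-up}. Since $xe^{-cx}\le(2/c)e^{-cx/2}$, we get,
for $n\ge1$,
$$\|\varphi^{(2n+1)}\|_\infty\le
C\sup_{r\ge1}\left\{r^{-D}\frac n{\rho(r)}e^{-cn/\rho(r)}\right\}
\le C\Psi(cn/2).$$
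The norm $\|\varphi^{(n)}\|_\infty$ decreases with $n$. After adjusting the
constants, we therefore have $\varphi^{(n)}(e)\le C\Psi(cn)$ for all $n\ge1$.

Finally, for $\eta\in(0,1)$, the measure $\nu=(1-\eta)\delta_e+\eta\varphi$ is
also a model measure, and $\mathcal H_\nu=\eta\mathcal H_\varphi$ on
$[1,\infty)$. With $\eta=1/K$, \eqref{weak} gives $W(\rho,\nu)\le1$. The bound
just proved, applied to $\nu$, shows that
$\widetilde\Phi_{G,\rho}(n)\le\nu^{(2n)}(e)\le C\Psi(cn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-log}]
Here $D>0$ and $\rho=(1+\log_{[k]})^\epsilon$. Take
$\ell=\rho\prod_{j=1}^k(1+\log_{[j]})$. Differentiation gives
$$-\Big(\frac1\rho\Big)'(t)=\frac\epsilon{(1+t)\ell(t)}.$$
So $\ell$ satisfies \eqref{ell}, and
$\theta_2(s)\asymp\rho(s^2)\asymp\rho(s)$ on $[1,\infty)$. By Theorem
\ref{th-main}, $\widetilde\Phi_{G,\rho}\simeq\Psi$.

For any $R\ge1$, considering $r\ge R$ and $r\le R$ separately shows that
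\begin{equation}\label{balance}
R^{-D}e^{-t/\rho(R)}\le\Psi(t)\le\max\{R^{-D},e^{-t/\rho(R)}\}.
\end{equation}
Set $a(t)=t^{1/(1+\epsilon)}$ if $k=1$ and
$a(t)=t/(\log_{[k-1]}t)^\epsilon$ if $k\ge2$, and take $R=e^{a(t)}$. In both
cases, as $t\to\infty$,
$$\rho(R)\sim(\log_{[k-1]}a(t))^\epsilon\sim t/a(t).$$
Hence \eqref{balance} gives $e^{-Ca(t)}\le\Psi(t)\le e^{-ca(t)}$ for large
$t$. For each $\lambda>0$ we have $a(\lambda t)/a(t)\to\lambda^\gamma$, where
$\gamma=1/(1+\epsilon)$ if $k=1$ and $\gamma=1$ otherwise. The constants in the
exponents can thus be absorbed by rescaling $t$, and $\Psi\simeq e^{-a}$.
\end{proof}

\end{document}
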